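\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kbar}{{\overline k}}
\newcommand{\Lbar}{{\overline L}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Sel}{Sel}
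\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\divv}{div}

\title{Explicit descents and intersections of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Creutz defined descent maps from coverings of the torsors $J^0$ and $J^1$ of a curve to quotients of the unit group of an \'etale algebra $L$. We show how to go back. For any curve of genus $g\ge2$ in characteristic different from $2$, the descent data of a $2$-covering of $J^1$ determine explicit quadrics in $\PP(L)$. Their base locus is smooth of dimension $3g-3$, and its Fano scheme of $(g-1)$-planes is the covering. This gives a bijection between coverings and orbits of such systems of quadrics, and for nonhyperelliptic curves it describes the image and fibres of the descent map. Such a correspondence was known for hyperelliptic curves, through pencils of quadrics. Using larger systems of quadrics we recover every $n$-covering of every $J^i$ as a Fano scheme.
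\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be symmetric matrices of size $2g+2$ over a field $k$ of characteristic other than $2$, and suppose that $\det(Ax-By)$ has distinct roots. The $(g-1)$-planes on the intersection of the two quadrics are parameterized geometrically by the Jacobian of a hyperelliptic curve \cite{Reid,DR}. Over $k$ they form a $2$-covering of the torsor $J^1$ of divisor classes of degree $1$ \cite{Wang}. Diagonalizing the pencil produces an element of an \'etale algebra. One thus has three descriptions of the same collection: by coverings, by orbits of pencils, and by algebraic data. All three are used in \cite{BGW}.

Creutz \cite{Creutz} extended one part of this picture to all curves. Given an $n$-descent setup in the sense recalled in Section~\ref{sec:setup}, with \'etale algebra $L$ and modulus $\fm$, he constructs an isogeny $\varphi$ onto the generalized Jacobian $J_\fm$. His main theorem \cite[Theorem 4.4]{Creutz} gives maps
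\[
 \alpha^i_\fm:\Cov^\varphi(J^i_\fm)\longrightarrow L^\times/L^{\times n}\qquad(i=0,1)
\]
which agree with the explicit descent maps of \cite{BPS} on coverings with a rational point. They induce maps on a set $\Cov^n_\fm(J^i)$ of $n$-coverings of $J^i$. The theorem does not describe the image or the fibres of these maps, nor how to write down a covering from its image. Creutz also suggests that $\Cov^n_\fm(J^1)$ should be a set of orbits, and singles out nonhyperelliptic curves of genus $3$ without rational points.

Some of this has been supplied in special cases. Descent maps on $J$ are made injective by adding further data in \cite{SvL} and \cite[Appendix]{BPS}. Equations for coverings are given in genus $1$ in \cite{CFOSS,CreutzSecond} and in genus $2$ in \cite{FTvL}. Orbits for plane quartics with a marked point are constructed in \cite{Thorne}. Bruin and Creutz \cite{BC} interpret fake descents through torsors whose geometric components are the $n$-coverings.

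In this paper we complete the picture for $2$-coverings of $J^1$ on every curve of genus $g\ge 2$. Let $L$ be the algebra of theta characteristics with exactly one section. It embeds as a subspace $L\omega$ of $\ext2V$, where $V$ is the $2^g$-dimensional space of second order theta functions. If a covering has image $c\in L^\times$ under the descent map, then its pullback to the curve carries a solution of $cw^2=f$, where $f$ is the function defining the descent. We consider the quadratic equations
\[
 (zw\omega)\wedge(zw\omega)=0,\qquad z\in\PP(L).
\]
Our main result is Theorem~\ref{thm:main}. It says that these equations define a smooth variety of dimension $3g-3$ whose Fano scheme of $(g-1)$-planes is the covering. No hypothesis is made on rational points, on the Galois action, or on the position of the curve in moduli. In genus $2$ the equations are the classical pencil.

\subsubsection{Application to orbits}
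Theorem~\ref{thm:orbits} shows that the curve and its covering are determined by the quadrics, and that every system of quadrics of the same geometric type arises from a twist of the curve and a covering. For a curve without automorphisms this identifies $\Cov^2_\fm(J^1)$ with a set of $\PGL_r(k)$-orbits, where $r=[L:k]$. For a plane quartic these are orbits of smooth sixfolds in $\PP^{27}$. The orbits are taken on a space of linear systems of quadrics. We do not obtain a coregular representation, which is what Creutz hoped for.

\subsubsection{Application to the descent map}
For nonhyperelliptic curves, Theorem~\ref{thm:fibres} gives a single variety $Z^\natural\subset\PP(L)$ such that the fibre of $\alpha^1_\fm$ above $c$ is the set of rational components of $\{z:z^2\in cZ^\natural\}$, taken modulo $\mu_2(L)$.

\subsubsection{Application to $n$-coverings of $J^i$}
Theorem~\ref{thm:general} treats all $n\ge2$ prime to the characteristic, all $i\in\Z$ and all genera $g\ge1$. Each $n$-covering of $J^i$ is again the Fano scheme of largest linear subspaces on an explicit intersection of quadrics. The ambient space is larger there, and we prove no orbit statement in that generality.

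\subsubsection{Relation to moduli of vector bundles}
Geometrically, the variety in Theorem~\ref{thm:main} is the moduli space of stable bundles of rank $2$ with fixed determinant of odd degree, and we rely on ideas from that subject. Beauville \cite{Beauville} mapped this space to the Grassmannian $G(2,V)$ and indexed its theta functions by odd theta characteristics; see also \cite{BV,BBFM}. Hein \cite[Section 5]{Hein} realized it, and the Jacobian, as Quot schemes of a bundle introduced by Raynaud \cite{Raynaud}. We reprove his results in the sharper form that we need. In characteristic $0$ its lines are known \cite{Castravet}, as are its automorphisms \cite{KP}. A Torelli theorem for twisted forms is proved in \cite{GGL}. What we add is the system of equations, its description over $k$ by descent data, and the resulting inverse to the descent map. The equations express the variety as an intersection of torus translates of a Grassmannian, as is done for universal torsors in \cite{SS}.

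\subsection{Notation}
We fix $n\ge2$ and a field $k$ whose characteristic does not divide $n$, with separable closure $\kbar$. A bar denotes base change to $\kbar$. The curve $C$ is smooth, projective and geometrically integral of genus $g\ge1$, with canonical class $K$. We write $J^i$ for the component of degree $i$ of its Picard scheme, $J=J^0$ and $P=J^{g-1}$. Line bundles are identified with their classes, and we use both additive and tensor notation. The theta divisor is $\Theta\subset P$, and $\Theta_a=\{\xi:\xi+a\in\Theta\}$ for $a\in J$. The space of lines in a vector space $W$ is $\PP(W)$.

Put $V=\HH^0(P,\cO(n\Theta))$, a $k$-vector space of dimension $n^g$. We use the following standard facts \cite{MumfordAV,MumfordEq}. The divisor $\Theta$ is geometrically prime. The theta group acts irreducibly on $\overline V$. The system $|n\Theta|$ is base point free, and very ample if $n\ge3$. If $n=2$, its members are invariant under $\zeta\mapsto K-\zeta$, and the fibres of the map it defines are the orbits of this involution.

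\section{The descent setup}\label{sec:setup}

An \defi{$n$-descent setup} consists of a finite \'etale scheme $\Delta=\Spec L$, a reduced effective divisor $\fm$ on $C$, an effective divisor $\beta$ on $C\times\Delta$ and a function $f$ with $\divv(f)=n\beta-\fm\times\Delta$. One requires that the $\beta_\delta$, for $\delta\in\Delta(\kbar)$, have no common support and that their differences generate $J[n]$. A divisor is \defi{good} if it avoids $\fm$ and all $\beta_\delta$. Every rational point of $J^i_\fm$ is represented by a good divisor.

The isogeny $\varphi:A_\fm\to J_\fm$ of \cite{Creutz} has as kernel an extension of $J[n]$ by $\mu_n$. The set of $\varphi$-coverings of $J^i_\fm$ is $\Cov^\varphi(J^i_\fm)$. Each of them induces an $n$-covering of $J^i$, and $\Cov^n_\fm(J^i)$ is the set of these. We quote three results from \cite{Creutz}.
\begin{enumerate}
\item[(C1)] (Proposition 3.3 and its proof.) The pullback to $\overline C$ of a $\varphi$-covering of $J^1_\fm$ is connected, and its function field is generated by the $n$-th roots of the $f_\delta$. The ratios of these roots generate the function field of the induced $n$-covering.
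\item[(C2)] (Theorem 4.4.) For $i\in\{0,1\}$ there is a map $\alpha^i_\fm:\Cov^\varphi(J^i_\fm)\to L^\times/L^{\times n}$, functorial in $k$, whose value on a covering is $f(D)$ for every good divisor $D$ that lifts to a rational point of it.
\item[(C3)] (Lemmas 3.4 and 7.2.) An $n$-covering of $J^1$, with pullback $\pi:X\to C$, lies in $\Cov^n_\fm(J^1)$ if and only if the class of $\pi^*\beta_\delta$ contains a $k$-rational divisor.
\end{enumerate}

We first record which data must be added to the value of the descent map. This is Kummer theory, and is close to the description in \cite{BC}. Let $i\in\Z$ and $d\ge1$, and let $D_0$ be a good divisor of degree $i-d$. Put $S=\Sym^dC$, $\sigma(D)=D+D_0$ and $f_S(D)=f(D+D_0)$. A \defi{line} in $S$ is a curve $D'+C$ with $D'$ effective of degree $d-1$.

\begin{Definition}
For $c\in L^\times$ let $Y_c$ be the finite \'etale $k(S)$-scheme of solutions to $cw^n=f_S$, where $w$ has coordinates $(w_\delta)_{\delta\in\Delta}$. A \defi{descent pair} is a pair $(c,Y)$, where $Y$ is a component of $Y_c$ that remains connected over $\kbar$. An element $a\in L^\times$ acts on descent pairs by $(c,w)\mapsto(ca^{-n},aw)$.
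\end{Definition}

\begin{Proposition}\label{prop:pairs}
Pullback along $\sigma$ is a bijection from $\Cov^\varphi(J^i_\fm)$ to the set of $L^\times$-orbits of descent pairs. If a good divisor $D_1$ lifts to a rational point of the covering, then $c\in f(D_1)L^{\times n}$. The class of $c$ is independent of $d$ and $D_0$, and is given by $\alpha^i_\fm$ when $i\in\{0,1\}$.
\end{Proposition}

\begin{proof}
Let $Y$ be the generic fibre of the pullback of a covering. It is geometrically connected, by (C1) applied on a general line. Suppose $D_1$ lifts to a rational point. Then $D+D_0-D_1$, with $D$ the generic divisor, lifts to $A_\fm(k(Y))$. By (C2) for $i=0$, the function $f_S/f(D_1)$ is an $n$-th power in $L\otimes k(Y)$.

Such a $D_1$ exists over $\kbar$. So $\kbar(Y)$ contains the $n$-th roots of the coordinates of $f_S$, and restriction to a line shows that they generate it. By Hilbert's Theorem 90 for $L$ there are $c\in L^\times$ and $w\in L\otimes k(Y)$ with $cw^n=f_S$. The pair $(c,w)$ is unique up to $L^\times$ because $k(Y)/k$ is regular. This also proves the assertion about $f(D_1)$.

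Over $\kbar$, the covering and its pullback both have automorphism group $A_\fm[\varphi]$. Hence pullback is a bijection on their $k$-forms, which gives the first statement. Finally, every covering acquires a point over a regular extension $k'/k$, and $L^\times/L^{\times n}$ injects into the corresponding group over $k'$. So the property involving $f(D_1)$ determines the class of $c$.
\end{proof}

We write $\alpha^i_\fm$ for the class of $c$, for every $i$.

\section{The quadrics associated to a $2$-covering}\label{sec:quadrics}

In this section $n=2$ and $g\ge2$. Let $\Delta=\Spec L$ be the scheme of theta characteristics $\vartheta$ with $h^0(\vartheta)=1$. Let $\beta_\vartheta$ be the effective divisor in the class $\vartheta$, and put $r=[L:k]$. For $g\le4$ these are all of the odd theta characteristics. In general $L$ is a direct factor of the algebra used in \cite[Example D.3]{Creutz}. We will see in Lemma~\ref{lem:span} that these data form a $2$-descent setup for any reduced canonical divisor $\fm$. If there is no such $\fm$ over $k$, we take (C3) as the definition of $\Cov^2_\fm(J^1)$.

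Let $\kappa:J\to\PP(V)$ be the map $a\mapsto\Theta_a+\Theta_{-a}$. For any theta characteristic $\vartheta$, let $\omega_\vartheta\in\overline V\otimes\overline V$ be a section on $P\times P$ with divisor
\begin{equation}\label{eq:omega}
 \{(\zeta,\zeta'):\zeta+\zeta'-\vartheta\in\Theta\}+\{(\zeta,\zeta'):\zeta-\zeta'+\vartheta\in\Theta\}.
\end{equation}
By Hilbert's Theorem 90 we may choose the $\omega_\vartheta$ Galois equivariantly, and we fix such a choice. The divisor is invariant under exchanging the factors. By the Riemann--Kempf singularity theorem its multiplicity along the diagonal is $h^0(\vartheta)$. So $\omega_\vartheta$ is symmetric for even $\vartheta$, and lies in $\ext2\overline V$ for odd $\vartheta$.

Let $\pi:F\to J^1$ be a $2$-covering and let $X\subset F$ be the preimage of $C$. All theta characteristics pull back to the same line bundle $\cM$ on $\overline X$. Choose $w_\vartheta\in\HH^0(\overline X,\cM)$ with divisor $\pi^*\beta_\vartheta$, and put
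\[
 \Omega(z)=\sum_{\vartheta\in\Delta}z_\vartheta\,w_\vartheta\otimes\omega_\vartheta\in\HH^0(\overline X,\cM)\otimes\ext2\overline V\qquad(z\in\Lbar).
\]

\begin{Definition}
The scheme $Z_F\subset\PP(\Lbar)$ is defined by the quadrics
\[
 \Omega(z)\wedge\Omega(z)=0\quad\text{in }\HH^0(\overline X,\cM^{2})\otimes\ext4\overline V.
\]
For $u\in F(\kbar)$ put
\[
 W_u=\{z\in\Lbar:\kappa(u-y)\wedge\Omega(z)(y)=0\text{ for all }y\in X(\kbar)\}.
\]
\end{Definition}

The class of $\cM$ is Galois invariant. So $\Gal(\kbar/k)$ acts projectively and semilinearly on $\Omega(\Lbar)$, and $Z_F$ descends to a subscheme of a Severi--Brauer variety $B_F$. The Brauer class of $B_F$ is the obstruction to defining $\cM$ over $k$. Thus $B_F$ is split exactly when $F\in\Cov^2_\fm(J^1)$. In that case we choose $\cM$ and $(w_\vartheta)$ over $k$, and obtain $Z_F\subset\PP(L)$, well defined up to $L^\times$. If $F$ comes from a descent pair with $d=1$ and $D_0=0$, we may take for $(w_\vartheta)$ the solution of $cw^2=f$, since a common factor does not affect the equations.

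\begin{Theorem}\label{thm:main}
Let $C$ be a curve of genus $g\ge2$ over a field of characteristic other than $2$, and let $F$ be a $2$-covering of $J^1$.
\begin{enumerate}
\item The scheme $Z_F$ is smooth and geometrically integral of dimension $3g-3$, and it spans $B_F$.
\item The largest linear subspaces on $\overline Z_F$ have dimension $g-1$, and each line lies in exactly one of them. The map $u\mapsto\PP(W_u)$ is a $k$-isomorphism from $F$ to the Fano scheme of $(g-1)$-planes on $Z_F$.
\item For $u\ne u'$, the planes $\PP(W_u)$ and $\PP(W_{u'})$ meet if and only if $\pi(u)+(u'-u)$ lies on $C\subset J^1$.
\end{enumerate}
\end{Theorem}

The curve $\overline C$ has a unique $2$-covering of $J^1$ up to isomorphism. We say that a subscheme of $\PP^{r-1}_k$ is \defi{of type $C$} if over $\kbar$ it is projectively equivalent to the scheme associated to this covering. An isomorphism of pairs $(C,F)\to(C',F')$ is an isomorphism $F\to F'$ lying over the map $J^1_C\to J^1_{C'}$ induced by an isomorphism $C\to C'$.

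\begin{Theorem}\label{thm:orbits}
The map $(C',F')\mapsto Z_{F'}$ is a bijection between
\begin{enumerate}
\item isomorphism classes of pairs in which $C'$ is a $k$-form of $C$ and $F'\in\Cov^2_\fm(J^1_{C'})$, and
\item $\PGL_r(k)$-orbits of subschemes of $\PP^{r-1}_k$ of type $C$.
\end{enumerate}
In particular, if $\Aut\overline C=1$, then these orbits are in bijection with $\Cov^2_\fm(J^1)$.
\end{Theorem}

\begin{Theorem}\label{thm:fibres}
Suppose $\overline C$ is not hyperelliptic and $\fm$ is a reduced canonical divisor on $C$. There is a $k$-subvariety $Z^\natural\subset\PP(L)$ with the following property. For every $c\in L^\times$, the fibre of $\alpha^1_\fm$ above $c$ is in bijection with the set of $\mu_2(L)$-orbits of geometrically irreducible components over $k$ of
\[
 Z_c=\{z\in\PP(L):z^2\in cZ^\natural\}.
\]
The Fano scheme of $(g-1)$-planes on such a component is the $2$-covering of $J^1$ induced by the corresponding $\varphi$-covering.
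\end{Theorem}

\begin{Corollary}
A $2$-covering $F$ of $J^1$ has a $k$-point if and only if $Z_F$ contains a $k$-subvariety which is geometrically a line, or a $k$-subvariety which is geometrically a $(g-1)$-plane. Suppose $k$ is a global field, $\Aut\overline C=1$, and $C$ has a divisor of degree $1$ over every completion. Then $\Sel^2(J^1)$ is in bijection with the orbits of subschemes of type $C$ whose Fano scheme of $(g-1)$-planes is everywhere locally soluble.
\end{Corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main}(2). Under the further hypotheses $\Sel^2(J^1)\subset\Cov^2_\fm(J^1)$, as shown in the proof of \cite[Theorem 5.3]{Creutz}. Now apply Theorem~\ref{thm:orbits}.
\end{proof}

The three theorems are proved in Section~\ref{sec:proofs}.

\section{Raynaud bundles}\label{sec:raynaud}

The objects in this section and the next are defined over $\kbar$, and the geometric assertions about them can be checked over an algebraic closure. So we take $k$ to be algebraically closed until Section~\ref{sec:orbits}.

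\subsection{The bundle associated to a covering}
Let $n\ge2$ be arbitrary again. Let $S=\Sym^dC$, let $\sigma:S\to J^j$ be a translate of the natural map, and fix $\Lambda\in J^j$. With $p$ and $q$ the projections of $S\times P$, put
\[
 \cQ=\cO\bigl(\{(s,\xi):\xi+\Lambda-\sigma(s)\in\Theta\}\bigr)\otimes q^*\cO((n-1)\Theta),\qquad\cV=p_*\cQ.
\]
Write $\cQ_s$ and $\cQ_\xi$ for the restrictions of $\cQ$ to $s\times P$ and $S\times\xi$. Then $\cV$ is a vector bundle of rank $n^g$ with fibres $\HH^0(P,\cQ_s)$. Evaluation at $\xi$ is a surjection $\ev_\xi:\cV\to\cQ_\xi$.

Let $\pi:X\to S$ be the pullback of an $n$-covering of $J^j$, and let $y_0$ be a point of that covering above $\Lambda$. For $y\in X$ put $a=y_0-y$, so that $\Lambda-\sigma(\pi(y))=na$. The substitution
\begin{equation}\label{eq:sub}
 \zeta=\xi+(y_0-y)
\end{equation}
takes $\Theta_{na}+(n-1)\Theta$ to $\Theta_{(n-1)a}+(n-1)\Theta_{-a}$, which is linearly equivalent to $n\Theta$. By the seesaw principle it induces an isomorphism
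\begin{equation}\label{eq:triv}
 \pi^*\cV\simeq V\otimes\cB
\end{equation}
for some line bundle $\cB$ on $X$. In particular $\cV$ is semistable on every line.

For the rest of this section $S=C$ and $\sigma$ is the inclusion $C\subset J^1$. The restriction to any line of the general construction has this form. Here $\cQ_\xi\simeq\xi\otimes\Lambda$, and $\xi\mapsto\cQ_\xi$ is an isomorphism $P\to J^g$.

\begin{Lemma}\label{lem:rank1}\hfill
\begin{enumerate}
\item Every invertible subsheaf of $\cV$ has degree at most $0$.
\item If $n=2$ and $\eta\in J$, then $\Hom(\eta,\cV)$ is one dimensional. Its generator $j_\eta$ is the inclusion of a subbundle, whose fibre at $x$ corresponds to the divisor $\Theta_{\Lambda-\eta-x}+\Theta_\eta$.
\item The space $\Hom(\cV,\cQ_\xi)$ is spanned by $\ev_\xi$. There is no nonzero map from $\cV$ to a line bundle of degree less than $g$.
\end{enumerate}
\end{Lemma}

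\begin{proof}
We have $\Hom(\eta,\cV)=\HH^0(C\times P,\eta^{-1}\otimes\cQ)$. If $\deg\eta>0$, then $\eta^{-1}\otimes\cQ_\xi$ has no sections for general $\xi$. This proves (1).

Now let $\eta\in J$, and let $\mathcal D_\eta$ be the prime divisor $\{(x,\xi):\xi+\Lambda-\eta-x\in\Theta\}$. By the seesaw principle
\begin{equation}\label{eq:Deta}
 \eta^{-1}\otimes\cQ\simeq\cO(\mathcal D_\eta)\otimes q^*\cO(\Theta_\eta+(n-2)\Theta).
\end{equation}
For general $\xi$ we have $h^0(\eta^{-1}\otimes\cQ_\xi)=1$, so every section vanishes on $\mathcal D_\eta$. Together with (1) this gives (2).

For (3), let $s:\cV\to\cQ_\xi$ and fix a general $x\in C$. Let $A$ be the variety of $(a_1,\dots,a_n)\in J^n$ with sum $\Lambda-x$. The divisors $\sum\Theta_{a_\nu}$ define a morphism $A\to|\cQ_x|$. Its image spans, because the theta group acts irreducibly. The hyperplane $\ev_\xi=0$ pulls back to the sum of the $n$ distinct prime divisors $\{\xi+a_\nu\in\Theta\}$.

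We claim that the linear form $s_x$ vanishes on each of these. Take $\nu=1$ and put $\eta=a_2+\dots+a_n$. By \eqref{eq:Deta}, the divisor $\mathcal D_\eta+q^*\sum_{\nu\ge2}\Theta_{a_\nu}$ defines a map $\eta\to\cV$ whose fibre at $x$ is $\sum\Theta_{a_\nu}$. Its composite with $s$ is a section of the class $\xi+a_1+x$. If $\xi+a_1$ is a general point of $\Theta$, then $x$ is a base point of this class. The claim follows.

Hence $s_x$ is a multiple of $\ev_\xi$ for general $x$. So $s$ factors through the surjection $\ev_\xi$ and is a scalar multiple of it. Finally, a nonzero map to a line bundle of smaller degree would give a nonzero, nonsurjective map to some $\cQ_\xi$.
\end{proof}

\subsection{Subbundles of rank two}
Let $n=2$ and $g\ge2$. We use the following theorem of Raynaud \cite[Proposition 1.6.2]{Raynaud}, which holds in all characteristics: if $G$ is a semistable bundle of rank $2$ on $C$ with $\chi(G)=0$, then $\HH^0(G\otimes a)=0$ for general $a\in J$.

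\begin{Proposition}\label{prop:rank2}\hfill
\begin{enumerate}
\item Every subsheaf of $\cV$ of rank $2$ has degree at most $1$. Those of degree $1$ are stable subbundles.
\item Let $E$ be stable of rank $2$ with determinant $\Lambda$. Then $\Hom(E,\cV)$ is one dimensional, and its generator $s$ is injective. We have $\ev_\xi\circ s=0$ if and only if $h^0(E\otimes\xi)>1$, and the set of such $\xi$ has codimension at least $2$ in $P$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:rank1}(1), a subsheaf of rank $2$ and positive degree is stable. If there were one of degree at least $2$, there would be one, say $E$, of degree exactly $2$. Then $\chi(E^*\otimes\cQ_\xi)=0$, so by Raynaud's theorem $\ev_\xi$ vanishes on $E$ for general $\xi$. This is absurd, and (1) follows.

Let $E$ be as in (2). Any nonzero map $E\to\cV$ is injective, since a quotient line bundle of $E$ has positive degree. We have $E^*\otimes\cQ_\xi\simeq E\otimes\xi$ and $\chi(E\otimes\xi)=1$. A subsheaf of $E$ of colength $1$ is semistable, so Raynaud's theorem gives $h^1(E\otimes\xi)=0$ for general $\xi$.

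Let $\cP$ be a Poincar\'e bundle on $C\times P$ and put $\lambda(G)=\det Rq_*(G\otimes\cP)$. This depends only on the rank and determinant of $G$. We have $\lambda(a)=\cO(-\Theta_a)$ for $a\in J$, and $\lambda(\Lambda)=\lambda(\Lambda(-x))\otimes\cP_x$. The seesaw principle now gives $\cQ\simeq\Lambda\otimes\cP\otimes\lambda(\cO\oplus\Lambda)^{-1}$, and hence
\[
 E^*\otimes\cQ\simeq E\otimes\cP\otimes\lambda(E)^{-1}.
\]
Since $\chi(E\otimes\xi)=1$, the complex $Rq_*(E^*\otimes\cQ)$ has trivial determinant. Represent it by a map of vector bundles $K^0\to K^1$, with $\rk K^0=\rk K^1+1$. The maximal minors define a section of the kernel which vanishes exactly where the map is not surjective. This is a nonzero map $s:E\to\cV$, and $\ev_\xi\circ s=0$ exactly when $h^0(E\otimes\xi)>1$.

Suppose this happens on a prime divisor $B\subset P$. For general $x$, the image of $E_x$ is a pencil in $|\cQ_x|$ with $B$ in its base locus. By \eqref{eq:sub}, all members of $|\cQ_x|$ are invariant under $\iota_x:\xi\mapsto K-\Lambda+x-\xi$. For general $x$ we have $\iota_xB\ne B$, since otherwise $B$ would be invariant under all translations. Thus $B+\iota_xB$ lies in the base locus, and $2(\Theta-B)$ is algebraically equivalent to a nonzero effective divisor. Up to algebraic equivalence $\Theta-B$ is then the pullback of an ample class from a nonzero quotient of $J$. So it is itself equivalent to a nonzero effective divisor $R$. But then $B+R$ is a translate of $\Theta$, which is prime. This contradiction proves the statement on codimension.

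Finally, any $s':E\to\cV$ is the product of $s$ and a rational function on $P$, because $h^0(E\otimes\xi)=1$ for general $\xi$. This function is regular in codimension $1$, so it is constant.
\end{proof}

\section{Linear subspaces and orbits}\label{sec:proofs}

We return to the notation of Section~\ref{sec:quadrics}. Choose $y_0\in F$, put $\Lambda=\pi(y_0)$, and let $\cV$ be the corresponding bundle on $C$.

\subsection{The base locus}

\begin{Lemma}\label{lem:decomp}
We have $\ext2\cV\otimes\Lambda^{-1}\simeq\bigoplus_{\vartheta\ \mathrm{odd}}\vartheta$, where the summand $\vartheta$ corresponds under \eqref{eq:triv} to the constant line $k\omega_\vartheta$. Each projection $b_\vartheta:\ext2\cV\to\vartheta\otimes\Lambda$ is a nondegenerate alternating form.
\end{Lemma}

\begin{proof}
Let $\vartheta$ be any theta characteristic. Under \eqref{eq:sub}, the divisor \eqref{eq:omega} becomes
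\[
 \{\xi+\xi'+\Lambda-x-\vartheta\in\Theta\}+\{\xi-\xi'+\vartheta\in\Theta\}\ \subset\ C\times P\times P.
\]
This defines a line subbundle of $\cV\otimes\cV$ which pulls back to $\omega_\vartheta\otimes\cB^2$. Restricting line bundles to $C\times(\vartheta,\vartheta)$ shows that the subbundle is isomorphic to $(\vartheta\otimes\Lambda)^2\otimes(\vartheta\otimes\Lambda)^{-1}=\vartheta\otimes\Lambda$.

These $4^g$ subbundles are pairwise nonisomorphic. They have the same slope as $\cV\otimes\cV$, which is semistable by \eqref{eq:triv}. So $\cV\otimes\cV$ is their direct sum, and $\ext2\cV$ is the sum of the odd ones. The theta group preserves each line $k\omega_\vartheta$, hence each line spanned by a vector of the dual basis. The kernel of such a bilinear form is a proper subrepresentation of $V$, so it is zero.
\end{proof}

Put $\mathbb H=\HH^0(\ext2\cV\otimes\Lambda^{-1})=\bigoplus_{\vartheta\ \mathrm{odd}}\HH^0(\vartheta)$. The map $z\mapsto\Omega(z)$ identifies $L$ with the sum of the one dimensional summands of $\mathbb H$. Let $Z\subset\PP(\mathbb H)$ be the scheme defined by $\Omega\wedge\Omega=0$. Then $Z_F=Z\cap\PP(L)$.

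Let $\SU(2,\Lambda)$ be the moduli space of stable bundles of rank $2$ and determinant $\Lambda$. It is a fine moduli space, and is smooth, projective and irreducible of dimension $3g-3$.

\begin{Lemma}\label{lem:moduli}
The sections corresponding to points of $Z$ vanish nowhere on $C$, and $Z\simeq\SU(2,\Lambda)$.
\end{Lemma}

\begin{proof}
A point of $Z$ is a section that is decomposable at the generic point of $C$. It determines a subbundle $E\subset\cV$ with $\det E=\Lambda(D)$, where $D$ is its divisor of zeros. By Proposition~\ref{prop:rank2}(1), $D=0$ and $E$ is stable. In characteristic other than $2$ the equation $\Omega\wedge\Omega=0$ defines the Grassmannian as a scheme. So $Z$ represents the functor of families of subbundles of $\cV$ of rank $2$ with determinant $\Lambda$, and there is a morphism $Z\to\SU(2,\Lambda)$.

Its scheme theoretic fibre over $E$ is $\PP(\Hom(E,\cV))$, which is one reduced point by Proposition~\ref{prop:rank2}(2). Being proper, the morphism is a surjective closed immersion. The target is reduced, so it is an isomorphism.
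\end{proof}

Over the complex numbers the next lemma is essentially contained in \cite{Beauville}.

\begin{Lemma}\label{lem:inL}
We have $Z\subset\PP(L)$, and therefore $Z=Z_F$.
\end{Lemma}

\begin{proof}
Let $s:E\to\cV$ be a point of $Z$. By Lemma~\ref{lem:moduli}, $s$ extends to every first order deformation of $E$ with fixed determinant. This means that $s_*:\HH^1(\End_0E)\to\HH^1(E^*\otimes\cV)$ is zero. By Serre duality,
\begin{equation}\label{eq:scalar}
 \text{for every }\psi:\cV\to E\otimes K,\text{ the composite }\psi s\text{ lies in }\HH^0(K)\cdot\mathrm{id}_E.
\end{equation}

Let $\vartheta$ be odd with $h^0(\vartheta)>1$, and let $z_\vartheta\in\HH^0(\vartheta)$ be the corresponding component of our point. Let $x\in C$ be arbitrary. Choose a nonzero $t\in\HH^0(\vartheta(-x))$ and a subsheaf $E'\subset E$ of colength $1$ at $x$. The sheaves lying strictly between $E'$ and $E'(x)$ form a family $E_\tau$, $\tau\in\PP^1$, with $E_0=E$ and $\det E_\tau=\Lambda$. For $\tau$ near $0$ they are stable. By Lemma~\ref{lem:moduli} they have embeddings in $\cV$ depending algebraically on $\tau$. Pairing with these embeddings by means of $b_\vartheta$ gives maps
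\[
 \psi_\tau:\cV\to E_\tau^*\otimes\Lambda\otimes\vartheta=E_\tau\otimes\vartheta,
\]
and $\psi_0s$ is a nonzero constant multiple of $z_\vartheta\cdot\mathrm{id}_E$.

As $E_\tau(-x)\subset E$, we may apply \eqref{eq:scalar} to $t\psi_\tau$. So $\psi_\tau s$ is multiplication by a rational section of $\vartheta$. For $\tau\ne0$ we have $E\not\subset E_\tau$ at $x$, so this section vanishes at $x$. Thus $\psi_\tau s$ takes values in $E(-x)\otimes\vartheta$. This is a closed condition, so it also holds for $\tau=0$. Hence $z_\vartheta$ vanishes at every $x$. The lemma follows because $Z$ is reduced.
\end{proof}

\subsection{Linear subspaces}
For $\eta\in J$, regard $\eta$ as a subbundle of $\cV$ through $j_\eta$ and put
\[
 W(\eta)=\{\Omega\in\mathbb H:j_\eta\wedge\Omega=0\}=\Hom(\Lambda\otimes\eta^{-1},\cV/\eta).
\]
Its points are the $E\in Z$ that contain $\eta$. By Lemma~\ref{lem:rank1}(2) and \eqref{eq:sub}, the fibre of $\eta$ at $y\in X$ is $\kappa(y_0-\eta-y)$. Therefore
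\begin{equation}\label{eq:Wu}
 W(\eta)=W_u,\qquad\text{where }u=y_0-\eta\text{ and }\pi(u)=\Lambda-2\eta.
\end{equation}
The connecting map
\begin{equation}\label{eq:ext}
 W(\eta)\longrightarrow\Ext^1(\Lambda\otimes\eta^{-1},\eta)=\HH^0(K+\pi(u))^*
\end{equation}
is injective by Lemma~\ref{lem:rank1}(1). It is surjective because every nonsplit extension is stable, and so has an embedding in $\cV$ that extends $j_\eta$. Thus $\dim W(\eta)=g$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
Let $\PP(W)\subset Z$ be a linear subspace of positive dimension. By Lemma~\ref{lem:moduli}, $W\otimes\Lambda$ is a subbundle of $\ext2\cV$, and its fibres consist of decomposable bivectors. By the classification of linear subspaces of a Grassmannian there are two possibilities. Either $W\otimes\Lambda=\ext2U$ for a subbundle $U\subset\cV$ of rank $3$, or all $E\in\PP(W)$ contain a common line subbundle $\eta$. The first would give $3=2\deg U$, so the second holds.

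We show that $\deg\eta=0$. Take a line $\ell\subset\PP(W)$. The universal subbundle on $C\times\ell$ is an extension
\[
 0\to\eta\to\cE\to(\Lambda\otimes\eta^{-1})\boxtimes\cO(-1)\to0.
\]
By Proposition~\ref{prop:rank2}(2) there is a $\xi$ such that $h^0(E\otimes\xi)=1$ and $\ev_\xi|_E\ne0$ for every $E\in\ell$. The derived direct image of $\cE^*\otimes\cQ_\xi$ on $\ell$ is then a line bundle, trivialized by $\ev_\xi$. The extension shows that its degree is $\chi(\eta\otimes\xi)=\deg\eta$. So $\deg\eta=0$ and $W\subset W(\eta)$. Here $\eta$ is unique, being the intersection of any two distinct $E\in\PP(W)$.

Next let $\cW\subset\mathbb H\otimes\cO_T$ be a $T$-point of the Fano scheme. Over a local ring of $C\times T$ it has a basis $\Omega_1,\dots,\Omega_g$ with all $\Omega_i\wedge\Omega_j=0$. Choose a basis $e_1,e_2,\dots$ of $\cV$ such that $\Omega_1=e_1\wedge e_2$ and $e_1$ reduces to a generator of the common line. After subtracting multiples of $\Omega_1$ we have
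\[
 \Omega_j=e_1\wedge u_j+e_2\wedge v_j\qquad(j\ge2),
\]
where $u_j,v_j$ lie in the span of $e_3,e_4,\dots$ and the $u_j$ are part of a basis. The equation $\Omega_j\wedge\Omega_j=0$ gives $v_j=t_ju_j$. Then $\Omega_i\wedge\Omega_j=0$ shows that all $t_j$ have the same value $t$. So all $\Omega_j$ are divisible by $e_1+te_2$.

These lines are intrinsic and glue to a line subbundle of $\cV_T$. Taking its class gives a morphism from the Fano scheme to $J$. On the fibre over $\eta$ the subbundle is constant, by Lemma~\ref{lem:rank1}(2). There $\cW\subset W(\eta)\otimes\cO_T$, with equality because the ranks agree. So all fibres are single reduced points, and the morphism is an isomorphism as in Lemma~\ref{lem:moduli}. By \eqref{eq:Wu} this proves (2) geometrically. The rule $u\mapsto\PP(W_u)$ is Galois equivariant, so the isomorphism descends to the original ground field.

Finally let $\eta\ne\eta'$. If $E\in Z$ contains both, then $\eta\oplus\eta'$ has colength $1$ in $E$, so $\Lambda-\eta-\eta'$ is a point $x\in C$. Conversely, suppose $\Lambda-\eta-\eta'=x$. Up to scaling there is a unique nonsplit extension in \eqref{eq:ext} to which $\eta'=\Lambda\otimes\eta^{-1}(-x)$ lifts, namely the image of $x$ under $|K+\pi(u)|$. This is the unique common point of $\PP(W(\eta))$ and $\PP(W(\eta'))$. Since $\Lambda-\eta-\eta'=\pi(u)+(u'-u)$, this proves (3).
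\end{proof}

For $a\in J[2]$ we have $w(y+a)=\rho(a)w(y)$ in $\PP(L)$, where $\rho(a)\in L^\times/k^\times$. By Kummer theory, $\rho(a)_\vartheta/\rho(a)_{\vartheta'}$ is the Weil pairing of $a$ with $\vartheta-\vartheta'$. The definitions show that $\rho(a)$ preserves $Z_F$ and that $\rho(a)W_u=W_{u+a}$.

\begin{Lemma}\label{lem:span}
The $W_u$ span $L$. The $\beta_\vartheta$ have no common support, and their differences generate $J[2]$.
\end{Lemma}

\begin{proof}
The span of the $W_u$ is invariant under $\rho(J[2])$, which acts through distinct characters on the coordinate lines. So it suffices to show that each coordinate $z_\vartheta$, for $\vartheta\in\Delta$, is nonzero on some $W(\eta)$.

Choose $\eta$ such that $D=\Lambda-2\eta$ satisfies $h^0(\vartheta+D)=1$, and put $\xi=\vartheta-\eta$. The map $b_\vartheta(j_\eta,\cdot):\cV\to\cQ_\xi$ is nonzero by Lemma~\ref{lem:decomp}. It is a multiple of $\ev_\xi$ by Lemma~\ref{lem:rank1}(3). So for $E\in\PP(W(\eta))$, Proposition~\ref{prop:rank2}(2) shows that $z_\vartheta(E)\ne0$ exactly when $h^0(E\otimes\xi)=1$. Now $E\otimes\xi$ is an extension of $\vartheta+D$ by $\vartheta$. It has a single section when its class in \eqref{eq:ext} is nonzero on $\HH^0(\vartheta)\cdot\HH^0(\vartheta+D)$, and this holds for general $E$.

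For $z\in Z_F$ the section $\Omega(z)$ vanishes nowhere, so the $\beta_\vartheta$ have no common support. Finally $\rho$ is injective by Theorem~\ref{thm:main}(2), which means that the differences generate $J[2]$.
\end{proof}

Lemmas~\ref{lem:moduli}, \ref{lem:inL} and \ref{lem:span} prove Theorem~\ref{thm:main}(1).

\subsection{Orbits}\label{sec:orbits}
We return to an arbitrary ground field.

\begin{Lemma}\label{lem:isom}
Let $(C,F)$ and $(C',F')$ be pairs over $\kbar$, with curves of genus at least $2$. The action on Fano schemes gives a bijection from the isomorphisms $B_F\to B_{F'}$ carrying $Z_F$ to $Z_{F'}$ onto the isomorphisms of pairs $(C,F)\to(C',F')$.
\end{Lemma}

\begin{proof}
Such a projective equivalence induces an isomorphism $\gamma:F\to F'$. Like any isomorphism between torsors under abelian varieties, it is affine. So it descends to an isomorphism $\bar\gamma:J^1_C\to J^1_{C'}$ with the same linear part, and $\bar\gamma$ takes $\pi(u)+(u'-u)$ to $\pi(\gamma u)+(\gamma u'-\gamma u)$. By Theorem~\ref{thm:main}(3), $\bar\gamma(C)=C'$. By the Albanese property $\bar\gamma$ is induced by its restriction to $C$. Thus $\gamma$ is an isomorphism of pairs.

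Every isomorphism of pairs arises in this way, since $B_F$, $Z_F$ and $W_u$ are functorial. For injectivity, suppose a projective automorphism preserves every $\PP(W_u)$. It then fixes their pairwise intersections. By the proof of Theorem~\ref{thm:main}(3), those lying in $\PP(W_u)$ are dense in the image of $C$ under $|K+\pi(u)|$, which is irreducible and spans $\PP(W_u)$. A projective automorphism that fixes an irreducible spanning set pointwise is the identity. So ours is the identity on each $\PP(W_u)$. The union of these planes is irreducible and spans $B_F$, so it is the identity on $B_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
The bijection of Lemma~\ref{lem:isom} is compatible with composition and with Galois conjugation. So Galois descent data on $(\overline C,\overline F)$ correspond to Galois descent data on $(B_{\overline F},Z_{\overline F})$, and all of them are effective because the varieties are projective. This identifies the $k$-forms of the two objects. The ambient variety $B_{F'}$ is $\PP^{r-1}_k$ exactly when $F'\in\Cov^2_\fm(J^1_{C'})$.
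\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibres}]
First work over $\kbar$. Suppose $t\in\Lbar^\times$ preserves $Z_F$. It commutes with $\rho(J[2])$, so the corresponding automorphism of $C$ acts trivially on $J[2]$. In characteristic other than $2$, the only nontrivial automorphism with this property is a hyperelliptic involution \cite{BP}. By Lemma~\ref{lem:isom}, the stabilizer of $Z_F$ in $\Lbar^\times/\kbar^\times$ is therefore $\rho(J[2])$.

Take $d=1$ and $D_0=0$ in Proposition~\ref{prop:pairs}. Each geometric component $Y$ of $Y_c$ carries a function $w$, and so defines a variety $Z(Y)\subset\PP(\Lbar)$. This rule is Galois equivariant, and $Z(aY)=a^{-1}Z(Y)$ for $a\in\Lbar^\times$. Hence the image $Z^\natural$ of $Z(Y)$ under $z\mapsto z^2/c$ is independent of $(c,Y)$ and is defined over $k$. The geometric components of $Z_c$ are the translates of $Z(Y)$ by $\mu_2(\Lbar)$.

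The group $\mu_2(\Lbar)$ permutes the geometric components of $Y_c$ transitively. By (C1) the stabilizer of each is the preimage of $\rho(J[2])$, which is also the stabilizer of $Z(Y)$. So $Y\mapsto Z(Y)$ is a Galois equivariant bijection between the geometric components of $Y_c$ and those of $Z_c$. By Proposition~\ref{prop:pairs}, the fibre of $\alpha^1_\fm$ above $c$ is the set of Galois stable components of $Y_c$ modulo $\mu_2(L)$. The last assertion is Theorem~\ref{thm:main}(2).
\end{proof}

\section{Quadrics for $n$-coverings of $J^i$}

Let $n\ge2$, $g\ge1$ and $i\in\Z$, and let $F$ be any $n$-covering of $J^i$. Multiplication by $n$ makes $P$ an $n$-covering of $J^{n(g-1)}$. The difference of torsors $F'=F-P$ is then an $n$-covering of $J^j$, where $j=i-n(g-1)$. For $u\in F$ and $y\in F'$ we have $u-y\in P$.

Choose $d\ge3$ and a divisor $D_0$ of degree $j-d$. Let $S=\Sym^dC$ and let $\pi:X\to S$ be the pullback of $F'$ along $D\mapsto D+D_0$. When $F\in\Cov^n_\fm(J^i)$ and $D_0$ is good, $X$ is given by a descent pair: its function field is generated by the ratios of the coordinates of $w$, where $cw^n=f_S$. Here $c$ is the value of the descent map on a $\varphi$-covering inducing $F$. Indeed, $P$ is induced by the covering $A_\fm^{g-1}\to J_\fm^{n(g-1)}$, on which the descent map is trivial by Proposition~\ref{prop:pairs}.

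An ample line bundle $M$ on $C$ defines an ample line bundle on $S$ whose pullback to $C^d$ is $M^{\boxtimes d}$. Let $H$ be a power of this bundle. For $t\in J[n]$, let $T_t$ be a lift to $\overline V$ of pullback by translation by $t$. Put
\[
 \mathbb A=\{a\in\HH^0(X,\pi^*H)\otimes\End V:\ a(y+t)=T_t\,a(y)\,T_t^{-1}\text{ for all }t\in J[n]\}.
\]
This is a $k$-vector space. We view an element of $\mathbb A^2$ as a matrix $V\to V\oplus V$ with entries in $\HH^0(X,\pi^*H)$. Let $Z\subset\PP(\mathbb A^2)$ be defined by the vanishing of all $2\times2$ minors. For $u\in F$ let $W_u$ be the space of those $a\in\mathbb A^2$ such that, for all $y\in X$, the matrix $a(y)$ kills every $v\in V$ that vanishes at $u-y$.

\begin{Theorem}\label{thm:general}
If $H$ is a sufficiently large power, then $u\mapsto\PP(W_u)$ is a $k$-isomorphism from $F$ to the Fano scheme of linear subspaces of largest dimension on $Z$.
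\end{Theorem}

\begin{proof}
The rule is Galois equivariant, so we may assume $k$ algebraically closed. Choose $y_0\in F'$ and form $\cV$ on $S$. By \eqref{eq:sub} and \eqref{eq:triv},
\[
 \mathbb A^2=\Hom(\cV,\cV^{\oplus2}\otimes H),\qquad W_u=\Hom(\cQ_\xi,\cV^{\oplus2}\otimes H)\circ\ev_\xi\quad\text{for }u=y_0+\xi.
\]
For large $H$ the bundles $\cQ_\xi^{-1}\otimes\cV\otimes H$ are globally generated and have no higher cohomology. So the $W_u$ form a vector bundle on $F$, and $W_u$ determines $\ker\ev_\xi$ and hence $u$. We obtain an injective morphism from $F$ to a Fano scheme of $Z$.

\emph{Dimensions.} Let $N$ be the degree of $H$ and $\mu$ the slope of $\cV$ on a line. If a bundle $\cG$ on $S$ is semistable of slope $\nu$ on every line, then $h^0(\cG)=0$ for $\nu<0$, and otherwise
\begin{equation}\label{eq:bound}
 h^0(\cG)\le\rk\cG\cdot\binom{\lfloor\nu\rfloor+d}{d}.
\end{equation}
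This follows by induction on $d$ and $\lfloor\nu\rfloor$, restricting to a divisor $x+\Sym^{d-1}C$.

Let $\PP(W)\subset Z$ be linear. Over $k(S)$, the space $W$ spans a space of matrices of rank at most $1$. These have a common image or a common kernel. In the first case $W\subset\Hom(\cV,\eta\otimes H)$ for an invertible subsheaf $\eta\subset\cV^{\oplus2}$. Semistability and \eqref{eq:bound} then give $\dim W\le n^g\binom{N+d}{d}$.

In the second case $W\subset\Hom(\eta,\cV^{\oplus2}\otimes H)$, where the line bundle $\eta$ is the reflexive hull of a torsion free quotient of $\cV$. Its degree $e$ on lines is at least $g$, by Lemma~\ref{lem:rank1}(3). For $\eta$ in a bounded family and $H$ large, Riemann--Roch gives
\begin{equation}\label{eq:RR}
 \dim\Hom(\eta,\cV^{\oplus2}\otimes H)=2n^g\left(\frac{N^d}{d!}+(\mu-e+\gamma)\frac{N^{d-1}}{(d-1)!}+O(N^{d-2})\right),
\end{equation}
where $\gamma$ depends only on $S$. This applies to the $W_u$, with $e=g$.

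Compare this with \eqref{eq:bound}. For large $N$, the first case gives spaces smaller than $W_u$. So does the second case when $e$ exceeds a bound independent of $N$. The remaining $\eta$ form a bounded family by Grothendieck's lemma \cite[Lemma 1.7.9]{HL}. By \eqref{eq:RR}, a subspace of largest dimension has $e=g$.

\emph{Quotients of degree $g$.} Pull such a quotient back to $C^d$. By Lemma~\ref{lem:rank1}(3), on a general line in the $\nu$-th coordinate direction it is $\ev_{\xi_\nu}$. Here $\xi_\nu:C^d\to P$ is a morphism independent of the $\nu$-th coordinate. At a general point the $\ev_{\xi_\nu}$ all define the same hyperplane. The map defined by $|n\Theta|$ has fibres of at most two points, and $d\ge3$, so two of the $\xi_\nu$ coincide. By symmetry they all coincide, and hence they are constant. So the subspaces of largest dimension are exactly the $W_u$.

\emph{Tangent vectors.} Let $\cW$ be a deformation of $W_u$ over $k[\epsilon]$ in the Fano scheme. At any point of $S$ we can choose $a_1,a_2\in\cW$ whose values have distinct nonzero images. Their minors vanish, so locally $a_\nu=v_\nu\otimes\phi_\nu$, where $\phi_\nu$ is a surjective linear form and $v_1,v_2$ are part of a basis.

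Polarizing the equations gives $v_\nu\wedge a(v)=0$ for all $a\in\cW$ and $v\in\ker\phi_\nu$. Taking $a=a_2$ shows that $\ker\phi_1=\ker\phi_2$. It then follows that every $a\in\cW$ kills this kernel. So $\cW$ determines a deformation of the quotient $\ev_\xi$, and is determined by it because the ranks agree.

Deformations of this quotient are the sections of $\cG=\mathcal Hom(\ker\ev_\xi,\cQ_\xi)$. On a line, a deformation of $\cQ_\xi$ is $\cQ_{\tilde\xi}$ for a unique $\tilde\xi\in P(k[\epsilon])$. By Lemma~\ref{lem:rank1}(3), the quotient map is then a scalar multiple of $\ev_{\tilde\xi}$. So the tangent space $T_\xi P$ maps isomorphically to the sections of $\cG$ on each line. By Grauert's theorem, the pullback of $\cG$ to $C\times\Sym^{d-1}C$ has direct image $T_\xi P\otimes\cO$ on $\Sym^{d-1}C$. Hence $\HH^0(S,\cG)=T_\xi P$.

Our morphism is thus bijective on points and on tangent spaces. Since $F$ is smooth and proper, it is an isomorphism.
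\end{proof}

\section{Examples}

\subsection{Curves of genus $2$}
Take a sextic model of $C$, with $L=k[\theta]$ the algebra of Weierstrass points and $f=x-\theta$. Here $\ext4V$ is one dimensional. The form $\omega_\vartheta$ is nondegenerate, so $\omega_\vartheta\wedge\omega_\vartheta\ne0$ and $\ext4\cV\otimes\Lambda^{-2}\simeq K$. Lemma~\ref{lem:decomp} then forces $\omega_\vartheta\wedge\omega_{\vartheta'}=0$ for $\vartheta\ne\vartheta'$. Let $b\in L^\times$ have coordinates $\omega_\vartheta\wedge\omega_\vartheta$. Then
\[
 \Omega(z)\wedge\Omega(z)=\Tr_{L/k}\bigl(bc^{-1}(x-\theta)z^2\bigr).
\]
So $Z_F\subset\PP^5$ is defined by $\Tr(bc^{-1}z^2)=\Tr(bc^{-1}\theta z^2)=0$. Theorem~\ref{thm:main} recovers the description of $F$ as the surface of lines on an intersection of two quadrics.

\subsection{Plane quartics}
Now $L$ is the algebra of the $28$ bitangents and $\dim V=8$. An involution in the theta group lying over a nonzero point of $J[2]$ has trace $6$ on $\ext4V$, which has dimension $70$. So $\ext4V$ contains the trivial character of $J[2]$ seven times and every other character once. Consequently
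\[
 \ext4\cV\otimes\Lambda^{-2}\simeq K^{\oplus7}\oplus\bigoplus_{0\ne\eta\in J[2]}K\otimes\eta .
\]
The first summand gives $21$ diagonal quadrics, not necessarily independent, of the form $\Tr(bc^{-1}z^2)$ with $b$ independent of the covering. Each $\eta\ne0$ gives two more quadrics over $\kbar$. They involve only the six monomials $z_\vartheta z_{\vartheta+\eta}$ of the Steiner complex of $\eta$. These $147$ quadrics cut out a smooth sixfold in $\PP^{27}$, and the planes on it are parameterized by the $2$-covering of $J^1$.

\end{document}
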